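\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\bref}[1]{\textnormal{\textbf{\ref{#1}}}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\uV}{\underline{\mathscr{V}}}
\newcommand{\uX}{\underline{\mathscr{X}}}
\newcommand{\uL}{\underline{\mathscr{L}}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ev}{\mathsf{Ev}}
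\newcommand{\tpsi}{\widetilde{\psi}}

\begin{document}

\title{\large\textbf{A short proof of the Fubini theorem for natural distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright showed that the natural distribution monad of a symmetric monoidal adjunction between closed categories is commutative when the function objects $[X,R]$ are reflexive, subject to conditions of size and completeness. We give a direct proof that needs neither condition: the two Fubini morphisms agree on Dirac distributions, and reflexivity allows the Dirac morphism to be cancelled. We also prove the Fubini theorem for arbitrary convergence spaces by an elementary argument that does not assume Butzmann's reflexivity theorem.
\end{abstract}

\section{Introduction}

Our purpose is to give short proofs of the two Fubini theorems of Lucyshyn-Wright \cite[Theorems 1.2 and 1.3]{Lu}. The first is concrete. Let $R$ be $\mathbb{R}$ or $\mathbb{C}$. For a convergence space $X$, let $[X,R]$ be the space of continuous functions $X \to R$ under continuous convergence.

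\begin{thm}\label{thm:conv}
Let $X$ and $Y$ be convergence spaces, and let $\mu$ and $\nu$ be continuous linear functionals on $[X,R]$ and $[Y,R]$. Then exactly one continuous linear functional $\mu\otimes\nu$ on $[X\times Y,R]$ satisfies
\begin{equation}\label{eq:fubini}
\nu(\lambda y.\mu(\lambda x.f(x,y))) \;=\; (\mu\otimes\nu)(f) \;=\; \mu(\lambda x.\nu(\lambda y.f(x,y)))
\end{equation}
for every $f \in [X\times Y,R]$, all the integrands being continuous.
\end{thm}

For compact Hausdorff spaces this is the theorem on products of Radon measures in Bourbaki \cite{Bou}.

The second theorem is abstract. Let $F \dashv G : \sL \to \X$ be a symmetric monoidal adjunction between symmetric monoidal closed categories $(\X,\boxtimes,I)$ and $(\sL,\otimes,R)$. One may think of convergence spaces and convergence vector spaces. Write $A^*$ for the internal hom from $A$ to $R$ in $\sL$, and call $A$ \emph{reflexive} if the canonical morphism $\partial_A : A \to A^{**}$ is invertible. The function space is now the cotensor $[X,R] = (FX)^*$, and $DX = G([X,R]^*)$ defines an $\X$-enriched monad $\DD$, the \emph{natural distribution monad}. It carries two \emph{Fubini morphisms} $DX\boxtimes DY \to D(X\boxtimes Y)$, which play the roles of the outer terms of \eqref{eq:fubini}. The monad is \emph{commutative} if they always coincide. This way of reading the Fubini theorem is due to Kock; see \cite{Kock:Dist}.

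\begin{thm}\label{thm:main}
Let $F \dashv G:\sL\to\X$ be any symmetric monoidal adjunction between symmetric monoidal closed categories. If $[X,R]$ is reflexive, then the two Fubini morphisms $DX\boxtimes DY \to D(X\boxtimes Y)$ are equal for every $Y$. In particular, if every $[X,R]$ is reflexive, then $\DD$ is commutative.
\end{thm}

In \cite{Lu} the last assertion is proved for $\sL$ locally small and finitely well-complete. That proof uses enriched factorization systems and Day's adjoint-functor factorization \cite{Day:Fact} to construct a completion of the objects of $\sL$. It makes the completion monoidal by Day's reflection theorem \cite{Day:Refl}, obtains a commutative monad through Kock's correspondence \cite{Kock:Str}, and then identifies this monad with $\DD$. The later treatment in \cite{Lu:Thesis} also passes through the completion. We know of no other earlier proof at this level of generality. The proof below uses none of these constructions or theorems, which is why the extra hypotheses disappear.

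Here is the idea, informally. Both iterated integrals in \eqref{eq:fubini} are linear in $\mu$. By reflexivity, a linear functional of $\mu$ has the form $\mu\mapsto\mu(g)$, so it is determined by its values $g(x)$ at the Dirac distributions $\mu=\delta_x$. At $\delta_x$ both integrals equal $\nu(\lambda y.f(x,y))$. Formally, the argument consists of three computations:
\begin{enumerate}
\item The two Fubini morphisms of any enriched monad agree after restriction along the unit in the first variable (\bref{lem:unit}).
\item The Fubini morphisms of $\DD$ are determined by those of double dualization in $\sL$ (\bref{prop:transfer}). This expresses their linearity.
\item If $A^*$ is reflexive, then $\partial_A\otimes 1$ can be cancelled from morphisms into a dual (\bref{lem:cancel}).
\end{enumerate}

Several ingredients have a history. The first computation belongs to Kock's calculus of strengths \cite{Kock:Comm}, and the description of $\DD$ by double dualization is also the starting point of \cite{Lu}. The Fubini morphisms of double dualization are Arens's two extensions of a bilinear map \cite{Arens}, and it is classical that these agree for reflexive Banach spaces. Closest to the third step is Hasegawa's observation, recorded by Melli\`es and Tabareau \cite{MeTa}, that a double negation monad is commutative exactly when it is idempotent; see \cite{MMM} for a refinement to individual morphisms. This covers the last assertion of \bref{thm:main} when $F$ and $G$ are identities, and \bref{lem:cancel} is an objectwise form of one of its implications. Our contribution is to notice that this objectwise statement, applied only to the objects $FX$, already gives the general theorem.

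The paper has two parts. \textsc{Part} I recalls the definitions and carries out the first two computations, for arbitrary monads. \textsc{Part} II proves Theorem \bref{thm:main} in \S\ref{sec:main} and Theorem \bref{thm:conv} in \S\ref{sec:conv}. In \cite{Lu}, Theorem \bref{thm:conv} is deduced from the abstract theorem and Butzmann's theorem \cite{Bu} that the convergence vector spaces $[X,R]$ are reflexive. So as not to leave the analysis inside that citation, we prove what is needed directly. Section \ref{sec:conv} can be read independently of the rest.

\vspace{1pc}
\begin{center}\textsc{Part I: Generalities on Enriched Monads}\end{center}

\section{Strengths and Fubini morphisms}

For a symmetric monoidal closed category $\V$, we write $\uV$ for $\V$ enriched in itself and $\Ev : A\otimes\uV(A,B)\to B$ for evaluation. Composition is denoted by a dot. Associativity isomorphisms and evident subscripts are suppressed.

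\begin{para}\label{par:strength}
Let $\TT=(T,\delta,\kappa)$ be a $\V$-monad on $\uV$. Its \emph{strength} $t'_{AB}:TA\otimes B\to T(A\otimes B)$ is the transpose of
\[
B\longrightarrow \uV(A,A\otimes B)\xrightarrow{\;T\;}\uV(TA,T(A\otimes B)).
\]
Conjugating $t'_{BA}$ by the symmetry gives $t''_{AB}:A\otimes TB\to T(A\otimes B)$. Both are natural in $A$ and $B$. We use two immediate consequences of the definition.
\begin{enumerate}
\item[(a)] If $w:W\to\uV(A,B)$ has transpose $l:A\otimes W\to B$, then $T_{AB}\cdot w : W \to \uV(TA,TB)$ has transpose $Tl\cdot t'_{AW}$. Indeed, $w$ is the canonical morphism $W\to\uV(A,A\otimes W)$ followed by $\uV(A,l)$, and $T_{AB}$ is natural in $B$.
\item[(b)] $t'_{AB}\cdot(\delta_A\otimes 1)=\delta_{A\otimes B}$. This is the $\V$-naturality of $\delta$, transposed.
\end{enumerate}
\end{para}

\begin{defn}[Kock \cite{Kock:Comm}]
The \emph{Fubini morphisms} $TA\otimes TB\to T(A\otimes B)$ of $\TT$ are
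\[
\psi^{\TT}_{AB}=\kappa\cdot Tt'_{AB}\cdot t''_{TA,B}\,,\qquad
\tpsi^{\TT}_{AB}=\kappa\cdot Tt''_{AB}\cdot t'_{A,TB}\,.
\]
The monad $\TT$ is \emph{commutative} if $\psi^{\TT}=\tpsi^{\TT}$.
\end{defn}

\begin{lem}\label{lem:unit}
For every $\V$-monad $\TT$ on $\uV$ we have $\psi^{\TT}_{AB}\cdot(\delta_A\otimes 1)=\tpsi^{\TT}_{AB}\cdot(\delta_A\otimes 1)$.
\end{lem}
\begin{proof}
By naturality, \bref{par:strength}(b), and the unit laws,
\begin{align*}
\psi^{\TT}\cdot(\delta\otimes 1)&=\kappa\cdot T\bigl(t'\cdot(\delta\otimes 1)\bigr)\cdot t''=\kappa\cdot T\delta\cdot t''=t'',\\
\tpsi^{\TT}\cdot(\delta\otimes 1)&=\kappa\cdot Tt''\cdot\delta_{A\otimes TB}=\kappa\cdot\delta_{T(A\otimes B)}\cdot t''=t''.\qedhere
\end{align*}
\end{proof}

\section{Transport along a symmetric monoidal adjunction}

\begin{para}\label{par:adj}
Fix $F\dashv G:\sL\to\X$ as in \bref{thm:main}, with unit $\eta$, counit $\epsilon$, and structure morphisms
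\[
\phi:FX\otimes FY\to F(X\boxtimes Y),\qquad m:GA\boxtimes GB\to G(A\otimes B).
\]
As in every monoidal adjunction, $\phi$ is invertible \cite{Ke}. Since $\epsilon$ is monoidal,
\begin{equation}\label{eq:counit}
\epsilon_{A\otimes B}\cdot Fm\cdot\phi=\epsilon_A\otimes\epsilon_B .
\end{equation}
For $u:X\to GA$ we write $u^\sharp=\epsilon_A\cdot Fu:FX\to A$ for its adjunct.

We recall the standard enrichment of these data \cite[\S 3.7]{Rie}, which is part of the setting of the theorem. Let $\eL$ be the $\X$-category with the objects of $\sL$ and with homs $\eL(A,B)=G\uL(A,B)$. Then $F\dashv G$ is an $\X$-adjunction between $\uX$ and $\eL$, with the same unit and counit. The actions on homs,
\[
\uX(X,Z)\to G\uL(FX,FZ)\qquad\text{and}\qquad G\uL(A,B)\to\uX(GA,GB),
\]
are obtained by transposing $F(\Ev)\cdot\phi$ and $G(\Ev)\cdot m$, respectively.
\end{para}

\begin{para}\label{par:ghf}
Let $\HH=(H,\partial,\gamma)$ be any $\sL$-monad on $\uL$. Applying $G$ to its action on homs makes it an $\X$-monad on $\eL$. Composing with the adjunction gives an $\X$-monad $G\HH F$ on $\uX$, with functor $GHF$, unit $G\partial_{FX}\cdot\eta_X$, and multiplication $\kappa_X=G(\gamma_{FX}\cdot H\epsilon_{HFX})$.
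\end{para}

\begin{prop}\label{prop:transfer}
Let $\TT=G\HH F$. Then
\[
(\psi^{\TT}_{XY})^\sharp\cdot\phi=H\phi\cdot\psi^{\HH}_{FX,FY}\cdot(\epsilon_{HFX}\otimes\epsilon_{HFY}),
\]
and the same holds with $\tpsi$ in place of $\psi$. Hence $\psi^{\HH}_{FX,FY}=\tpsi^{\HH}_{FX,FY}$ implies $\psi^{\TT}_{XY}=\tpsi^{\TT}_{XY}$.
\end{prop}
\begin{proof}
Write $t',t''$ for the strengths of $\TT$ and $\tau',\tau''$ for those of $\HH$, and put $Z=X\boxtimes Y$. By definition $t'_{XY}=G(\Ev)\cdot m\cdot(1\boxtimes w)$, where $w$ is the composite
\[
Y\longrightarrow\uX(X,Z)\longrightarrow G\uL(FX,FZ)\longrightarrow G\uL(HFX,HFZ)
\]
given by the actions of $F$ and $H$ on homs. The composite of the first two arrows corresponds to $\phi:FX\otimes FY\to FZ$, so \bref{par:strength}(a) gives $\Ev\cdot(1\otimes w^\sharp)=H\phi\cdot\tau'$. By naturality and \eqref{eq:counit},
\begin{equation}\label{eq:t1}
(t')^\sharp\cdot\phi=\Ev\cdot\epsilon\cdot Fm\cdot\phi\cdot(1\otimes Fw)=\Ev\cdot(\epsilon\otimes w^\sharp)=H\phi\cdot\tau'\cdot(\epsilon\otimes 1).
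\end{equation}
Since $\phi$ respects the symmetries, conjugating by them gives
\begin{equation}\label{eq:t2}
(t'')^\sharp\cdot\phi=H\phi\cdot\tau''\cdot(1\otimes\epsilon).
\end{equation}
The formula for $\kappa$ shows that $\kappa\cdot Tv=G(\gamma\cdot Hv^\sharp)$ for every morphism $v$ into $TZ$. Therefore
\begin{align*}
(\psi^{\TT}_{XY})^\sharp\cdot\phi
&=\gamma\cdot H\bigl((t'_{XY})^\sharp\bigr)\cdot(t''_{TX,Y})^\sharp\cdot\phi\\
&=\gamma\cdot H\bigl((t'_{XY})^\sharp\cdot\phi\bigr)\cdot\tau''\cdot(1\otimes\epsilon)&&\text{by \eqref{eq:t2}}\\
&=\gamma\cdot HH\phi\cdot H\tau'\cdot H(\epsilon\otimes 1)\cdot\tau''\cdot(1\otimes\epsilon)&&\text{by \eqref{eq:t1}}\\
&=H\phi\cdot\gamma\cdot H\tau'\cdot\tau''\cdot(\epsilon\otimes\epsilon)&&\text{by naturality of $\gamma$ and $\tau''$.}
\end{align*}
This is the formula for $\psi$. The formula for $\tpsi$ follows from the same four lines with the roles of \eqref{eq:t1} and \eqref{eq:t2} exchanged. The last assertion holds because $\phi$ is invertible and $(-)^\sharp$ is bijective.
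\end{proof}

\vspace{1pc}
\begin{center}\textsc{Part II: The Fubini Theorems}\end{center}

\section{Commutativity of the natural distribution monad}\label{sec:main}

\begin{para}
Dualization $(-)^*=\uL(-,R)$ is $\sL$-adjoint to itself, by way of $\uL(A,B^*)\cong\uL(B,A^*)$. From now on $\HH=(H,\partial,\gamma)$ is the induced $\sL$-monad, so that $HA=A^{**}$. The triangle identity of this adjunction reads
\begin{equation}\label{eq:triangle}
(\partial_A)^*\cdot\partial_{A^*}=1_{A^*}.
\end{equation}
\end{para}

\begin{para}\label{par:D}
By definition, the cotensor functor $[-,R]$ is the left $\X$-adjoint of $\eL(-,R):\eL^{\mathrm{op}}\to\uX$, and the \emph{natural distribution monad} $\DD$ is the $\X$-monad that this adjunction induces. The $\X$-functor $\eL(-,R)$ is dualization followed by $G$. Indeed, on homs each is the transpose of $G(c)\cdot m$, where $c$ is composition in $\uL$. Since adjunctions compose, we may take
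\[
[X,R]=(FX)^*,\qquad \DD=G\HH F .
\]
Another choice of left adjoint changes $[X,R]$ and $\DD$ by isomorphisms, which affect neither the hypothesis nor the conclusion of \bref{thm:main}.
\end{para}

\begin{lem}\label{lem:cancel}
If $A^*$ is reflexive, then $\psi^{\HH}_{AB}=\tpsi^{\HH}_{AB}$ for every object $B$ of $\sL$.
\end{lem}
\begin{proof}
Since $\partial_{A^*}$ is invertible, so is $(\partial_A)^*$, by \eqref{eq:triangle}. Put $W=HB$ and $C=(A\otimes B)^*$, so that both Fubini morphisms have the form $HA\otimes W\to C^*$. The bijections
\[
\sL(E\otimes W,C^*)\;\cong\;\sL(E\otimes W\otimes C,R)\;\cong\;\sL(W\otimes C,E^*)
\]
are natural in $E$. They therefore turn precomposition with $\partial_A\otimes 1_W$ into postcomposition with the isomorphism $(\partial_A)^*$. So two morphisms $HA\otimes W\to C^*$ are equal as soon as their composites with $\partial_A\otimes 1_W$ are equal. Now apply \bref{lem:unit}.
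\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that $[X,R]=(FX)^*$ is reflexive. By \bref{lem:cancel} we have $\psi^{\HH}_{FX,FY}=\tpsi^{\HH}_{FX,FY}$ for every $Y$. Since $\DD=G\HH F$, Proposition \bref{prop:transfer} gives $\psi^{\DD}_{XY}=\tpsi^{\DD}_{XY}$.
\end{proof}

\section{The Fubini theorem for convergence spaces}\label{sec:conv}

Now let $R=\mathbb{R}$ or $\mathbb{C}$. Once more we compare the two integrals on Dirac functionals $\delta_x=\lambda g.g(x)$, and the task is to show that these span a dense subspace. The support and density statements below belong to the known duality theory of continuous convergence (see \cite{Bu} and \cite[Ch.~4]{BeBu}). We prove them from the definitions and the bipolar theorem.

\begin{para}
The category of convergence spaces is cartesian closed, with continuous convergence on function spaces \cite[\S 1.5]{BeBu}. Every proper filter is the tail filter of a net, so we may describe this convergence by nets. We have $g_j\to g$ in $[X,R]$ if and only if, for each $r>0$, every convergent filter on $X$ contains a set $U$ such that $\sup_U|g_j-g|\le r$ for all sufficiently large $j$.

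Let $DX$ be the space of continuous linear functionals on $[X,R]$, again under continuous convergence. Thus $\mu_i\to\mu$ in $DX$ if and only if the doubly indexed net $\mu_i(g_j)$ tends to $\mu(g)$ whenever $g_j\to g$. For $K\subseteq X$ put $\|g\|_K=\sup_K|g|\in[0,\infty]$, with $\|g\|_\emptyset=0$.
\end{para}

\begin{lem}\label{lem:support}
For each $\mu\in DX$ there are a subset $K\subseteq X$ and a constant $M>0$ such that
\begin{enumerate}
\item $|\mu(g)|\le M\|g\|_K$ for all $g\in[X,R]$;
\item $\|g_j-g\|_K\to 0$ whenever $g_j\to g$ in $[X,R]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be the set of continuous $h:X\to[0,\infty)$ such that $\mu(hg)=0$ for all $g\in[X,R]$. It contains $0$ and is closed under sums and positive multiples, so it is directed by the pointwise order. Let $K$ be the set of common zeros of the members of $N$.

1. Suppose first that $g$ vanishes on $K$. For $h\in N$ we have $\mu(g)=\mu(g/(1+h))$, since the two arguments differ by $hg/(1+h)$. We claim that the net $(g/(1+h))_{h\in N}$ tends to $0$. Let a filter converge to $x$, and let $r>0$. There is $h_0\in N$ with $|g|/(1+h_0)<r$ at $x$: take $0$ if $x\in K$, and otherwise a large multiple of a member of $N$ that is nonzero at $x$. By continuity this inequality holds on a member of the filter, and it persists there for all $h\ge h_0$. This proves the claim, and so $\mu(g)=0$.

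Uniform convergence implies continuous convergence, so there is $M>0$ with $|\mu(g)|\le M\|g\|_X$ for all bounded $g$. Now let $g$ be arbitrary; we may assume that $c=\|g\|_K$ is finite. Let $\rho$ be the nearest-point retraction of $R$ onto $\{z:|z|\le c\}$. Then $g-\rho\circ g$ vanishes on $K$, so $|\mu(g)|=|\mu(\rho\circ g)|\le Mc$.

2. Fix $r>0$ and put $h_j=\max(|g_j-g|-r,\,0)$. If $h_j\notin N$, choose $k_j\in[X,R]$ with $\mu(h_jk_j)=1$; otherwise put $k_j=0$. Every convergent filter contains a set on which $h_j$ vanishes for all large $j$. Hence $h_jk_j\to 0$, and so $\mu(h_jk_j)\to 0$. For all large $j$ we must therefore have $h_j\in N$, and then $\|g_j-g\|_K\le r$.
\end{proof}

\begin{prop}\label{prop:dense}
Every $\mu\in DX$ is the limit in $DX$ of a net of finite linear combinations of Dirac functionals.
\end{prop}
\begin{proof}
We use the bipolar theorem \cite[IV.1.5]{Sch} in the following form. If $S$ is a nonempty absolutely convex set of linear functionals on a vector space, then a linear functional $\mu$ with $|\mu(g)|\le\sup_{s\in S}|s(g)|$ for all $g$ is the pointwise limit of a net in $S$.

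Take $K$ and $M$ as in \bref{lem:support}. Let $S$ consist of the finite, possibly empty, sums $\sum c_n\delta_{x_n}$ with $x_n\in K$ and $\sum|c_n|\le M$. Then $\sup_{s\in S}|s(g)|=M\|g\|_K\ge|\mu(g)|$, so some net $(\mu_i)$ in $S$ tends to $\mu$ pointwise. Whenever $g_j\to g$, part 2 of \bref{lem:support} gives
\[
|\mu_i(g_j)-\mu(g)|\;\le\; M\|g_j-g\|_K+|\mu_i(g)-\mu(g)|\;\longrightarrow\;0 .
\]
Thus $\mu_i\to\mu$ in $DX$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
By cartesian closedness, the integrands in \eqref{eq:fubini} are continuous, and both iterated integrals are continuous functions of $(\mu,\nu,f)\in DX\times DY\times[X\times Y,R]$. Both are linear in $\mu$ and in $f$. For $\mu=\delta_x$ each equals $\nu(\lambda y.f(x,y))$. By \bref{prop:dense} and the uniqueness of limits in $R$, they agree for every $\mu$. Their common value is a continuous linear functional of $f$, and \eqref{eq:fubini} forces $\mu\otimes\nu$ to be this functional.
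\end{proof}

\begin{rem}
Butzmann's theorem also follows from \bref{prop:dense}. For $\Phi\in[X,R]^{**}$ put $g_\Phi=\lambda x.\Phi(\delta_x)$. The map $\Phi\mapsto g_\Phi$ is continuous and linear, and it sends $\partial(g)$ to $g$. The continuous linear functionals $\Phi$ and $\partial(g_\Phi)$ on $DX$ agree at every $\delta_x$, so they are equal. Hence $\partial:[X,R]\to[X,R]^{**}$ is invertible. In particular, the adjunction between convergence spaces and convergence vector spaces satisfies the hypothesis of Theorem \bref{thm:main} for every $X$.
\end{rem}

\end{document}
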